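# Haar integration on locally compact groups: exact complexity and computability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Seon and Ziegler proved that a computably compact group has computable Haar measure, and determined the complexity of Haar integration for four matrix groups. We prove a resource-bounded form of their main theorem that needs only local compactness: on every locally compact group with a polynomial-time presentation, Haar integration reduces to a single #P query. This is optimal for every such group that is not totally disconnected. Without time bounds, we characterise the computable Polish groups that have a computable Haar measure.

## 1. Introduction

### Previous results

**Compact groups.** The main theorem of Pauly, Seon and Ziegler [11, Theorem 2] says that a computably compact computable metric space with a computable group operation has computable Haar measure. Rute [12] proved that a compact computable Polish group has computable Haar probability measure if and only if it is computably compact. Lupini, Melnikov and Nies [7] showed that computable compactness cannot always be arranged by changing the presentation. None of these results bounds the cost of integration.

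**Locally compact groups.** Bishop constructed Haar measure in constructive mathematics, for metrics in which bounded sets lie in compact sets [1, Ch. 8]. The extension to locally compact groups in computable analysis is posed as a question in [11, §7]. That section also reports a synthetic result of Lešnik in which measures take values in the Borel reals. For computable local compactness, see [9].

**Complexity.** By work of Friedman [4] and Ko [6], integration on $[0,1]$ characterises $\#\mathsf P_1$, the class of $\#\mathsf P$ functions with unary input. Using explicit coordinates, [11, Theorem 4] transfers this to $SO(3)$, $O(3)$, $SU(2)$ and $U(2)$. It leaves $SO(4)$, $SO(k)$ and further classes of compact groups as future work. I know of no earlier result of this kind for general groups.

### Setting

Let $G$ be a locally compact group with identity $e$ and a compatible metric $d$, not assumed invariant.

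**Definition.** A *polynomial presentation* of $G$ is a family of points $(a_u)_{u\in\{0,1\}^*}$, including $e$, that satisfies (P1)–(P4) below. We call $u$ a *code* of $a_u$.

- **(P1)** $d(a_u,a_v)$ can be approximated within $2^{-n}$ in time polynomial in $|u|+|v|+n$.

For every compact $K\subseteq G$ there is a polynomial $p$ such that:

- **(P2)** Every $x\in K$ is within $2^{-n}$ of some $a_u$ with $|u|\le p(n)$.
- **(P3)** If $x,x',y,y'\in K$ and $d(x,x'),d(y,y')\le2^{-p(n)}$, then $d(xy,x'y')\le2^{-n}$.
- **(P4)** Some polynomial-time algorithm, given $u,v,1^n$ with $a_u,a_v\in K$, returns $w$ with $|w|\le p(n)$ and $d(a_w,a_ua_v)\le 2^{-n}$.

For compact $G$, these are the polynomially bounded versions of the hypotheses of [11, Theorem 2]. A continuity estimate of the form (P3) is called a *polynomial modulus*.

A compactly supported $f:G\to\mathbb R$ is *polynomial-time* if it has a polynomial modulus and $f(a_u)$ can be approximated within $2^{-n}$ in time polynomial in $|u|+n$. A *polynomial-time family* $(f_w)_{w\in\{0,1\}^*}$ consists of functions bounded by $1$ and supported in one compact set, with one evaluation algorithm. Its time and modulus bounds may also depend polynomially on $|w|$.

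A *cutoff* is a function
$$\rho(x)=\max_{i\le k}\ \min\{1,\max\{0,\,2-d(x,c_i)/r_i\}\},$$
where the $c_i$ are coded points, $c_1=e$, the $r_i$ are positive rationals, and the closed balls $\overline B(c_i,2r_i)$ are compact. Cutoffs are polynomial-time. For every compact set, some cutoff equals $1$ on a neighbourhood of it.

Fix a cutoff $\rho_0$, with $\rho_0\equiv1$ if $G$ is compact. Normalise left Haar measure $\mu$ by $\int\rho_0\,d\mu=1$. For any cutoff $\rho$, put
$$\mu_\rho=\frac{\rho\,\mu}{\int\rho\,d\mu}.$$
Two random points, or their laws, are *$n$-close* if they can be coupled so that their distance is at most $2^{-n}$ with probability at least $1-2^{-n}$.

### New results

**Theorem 1.** Let $G$ be a polynomially presented locally compact group.

- **(a)** For every cutoff $\rho$, there are circuits of size polynomial in $n$ that turn fair coins into the code of a point $n$-close to $\mu_\rho$. Such a point can also be sampled by one randomised polynomial-time algorithm with an oracle in the polynomial hierarchy $\mathsf{PH}$.
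- **(b)** For every polynomial-time family $(f_w)$ there is $h\in\#\mathsf P$ such that $\int f_w\,d\mu$ can be approximated within $2^{-n}$ in polynomial time from $w$, $1^n$ and the single value $h(w,1^n)$.
- **(c)** For a single polynomial-time $f$, one can take $h\in\#\mathsf P_1$. Hence $\int f\,d\mu$ is computable in polynomial space, and in polynomial time if $\mathsf{FP}_1=\#\mathsf P_1$.

**Theorem 2.** Suppose in addition that $G$ is not totally disconnected.

- **(a)** The integrals of every polynomial-time family can be approximated within $2^{-n}$ in time polynomial in $|w|+n$ if and only if $\mathsf{FP}=\#\mathsf P$.
- **(b)** If $G$ is compact, then every polynomial-time $f$ has a polynomial-time computable integral if and only if $\mathsf{FP}_1=\#\mathsf P_1$.

Thus the conclusions of [11, Theorem 4] hold for every compact group that is not totally disconnected, under every polynomial presentation. No charts or dimension bounds are assumed.

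The last theorem has no time bounds. A *computable Polish group* is a complete computable metric space with computable group operations. A *basic ball* is an open ball with coded centre and rational radius. A compact subset is *computably compact* if its finite covers by basic balls can be enumerated. As in [11], a measure is *computable* if its value on an open set can be approximated from below, given an enumeration of basic balls whose union is that set. Its total mass need not be computable.

**Theorem 3.** For a computable Polish group $G$, the following are equivalent.

1. The identity has a computably compact neighbourhood.
2. $G$ is locally compact and has a computable left Haar measure.
3. $G$ has a nonzero finite computable measure whose null sets are preserved by left translations.
4. $G$ is locally compact and has a finite computable measure that is not singular to Haar measure.

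When they hold, $\mu$ can be normalised so that $\int f\,d\mu$ is computable from a continuous $f$ together with an enumeration of the finite basic covers of a compact set containing its support.

The implication (1)⇒(2) contains [11, Theorem 2] and answers the question in [11, §7]. It is the computable-analysis counterpart of Bishop's theorem. The converse implications extend Rute's theorem to noncompact groups and noninvariant measures, giving an effective Mackey–Weil theorem (compare [8]). The principal contributions are Theorems 1 and 2.

### Examples

The groups $GL_k(\mathbb R)$ and $GL_k(\mathbb Q_p)$ are polynomially presented by rational matrices.

For $O(k)$ and $U(k)$, let a rational matrix $A$ with $\|A^*A-I\|_F\le\frac12$ code the matrix $A(A^*A)^{-1/2}$, which is evaluated by the binomial series. For $SO(k)$ and $SU(k)$, also divide the first column by the determinant. Invalid strings code $e$. All bounds are polynomial in $k$. Hence infinite-dimensional groups such as $\prod_kSO(k)$, with metric $\sup_k2^{-k}\|x_k-y_k\|_F$, are also covered.

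The extra hypothesis in Theorem 2 cannot simply be weakened to "$G$ is infinite". Give $(\mathbb Z/2)^{\mathbb N}$ the metric $2^{-2^j}$, where $j$ is the first differing coordinate. A polynomial-time function is then determined within $2^{-n}$ by $O(\log n)$ coordinates, so its integral is unconditionally polynomial-time.

### Method

The coded points may be distributed very unevenly, so averaging over codes does not work. We first show that small sampling circuits exist, by a locally compact analogue of the Erdős–Rényi theorem on random subproducts [3]. Approximate counting then finds a circuit whose smoothed output density is bounded below by a constant. Finally, a Metropolis-type chain [10] turns that constant bound into exponential accuracy.

## 2. Preliminaries

Constants and polynomials may depend on the presentation and on fixed cutoffs and compact sets. Rational bounds for such constants are built into the algorithms.

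Let $\mathsf{FP}^{\mathsf{PH}}$ be the class of functions computable in polynomial time with an oracle in $\mathsf{PH}$. By binary search, it is closed under minimising or maximising over strings of polynomial length, and under finding the first optimiser. Summing an $\mathbb N$-valued $\mathsf{FP}^{\mathsf{PH}}$ function over such strings gives a function in $\#\mathsf{PH}$, that is, a count of witnesses of a $\mathsf{PH}$ predicate.

We use three published results.

- **Stockmeyer [13].** For every $h\in\#\mathsf P$ there is $\tilde h\in\mathsf{FP}^{\mathsf{PH}}$ with $h/2\le\tilde h\le2h$.
- **Toda–Watanabe [14].** Every $F\in\#\mathsf{PH}$ is computable in polynomial time with one $\#\mathsf P$ query. Composing with the query map, there is $h\in\#\mathsf P$ such that $F(x)$ is polynomial-time computable from $x$ and $h(x)$.
- **Friedman–Ko [6, Theorem 5.32].** Every polynomial-time $g:[0,1]\to\mathbb R$ has a polynomial-time computable integral if and only if $\mathsf{FP}_1=\#\mathsf P_1$.

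The modular function $\Delta:G\to(0,\infty)$ is continuous and satisfies
$$\int F(gx)\,d\mu(g)=\Delta(x)^{-1}\int F\,d\mu. \tag{1}$$

Fix a rational $r_0\in(0,1]$ such that $B=\{x:d(x,e)\le r_0\}$ is compact. Following the Birkhoff–Kakutani construction, put
$$\beta(x)=\max\{0,r_0-d(x,e)\},\qquad D(x,y)=\sup_{g\in G}|\beta(gx)-\beta(gy)|.$$

**Lemma 4.**

- **(a)** $D$ is a left-invariant metric, and $D(x,y)<r_0$ implies $y\in xB$.
- **(b)** For compact $K$ there is a polynomial $q$ such that, for $x\in K$ and $y\in G$, if one of $d(x,y)$ and $D(x,y)$ is at most $2^{-q(n)}$, then both are at most $2^{-n}$.
- **(c)** Inversion has a polynomial modulus on compact sets.
- **(d)** $\mu\{x:d(x,e)\le2^{-n}\}\ge2^{-\mathrm{poly}(n)}$.

*Proof.* (a) Clearly $D$ is a left-invariant pseudometric. Taking $g=x^{-1}$ gives
$$D(x,y)\ge\min\{r_0,d(x^{-1}y,e)\},$$
which proves the remaining claims.

(b) If either distance is below a suitable constant, then $x$ and $y$ lie in a fixed compact set $K'$. Only $g\in BK'^{-1}$ contribute to $D(x,y)$, and $\beta$ is $1$-Lipschitz. So (P3) bounds $D$ in terms of $d$. Conversely, if $D(x,y)$ is small then so is $d(x^{-1}y,e)$, and (P3) bounds $d(x\cdot e,\,x\cdot x^{-1}y)$.

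(c) Apply (P3) twice. If $y$ is close to $x$, then $yx^{-1}$ is close to $e$. Hence $x^{-1}=y^{-1}(yx^{-1})$ is close to $y^{-1}$.

(d) By (P2), $B$ splits into $2^{\mathrm{poly}(m)}$ Borel sets of diameter at most $2^{-m}$. One of them, $A$, has measure at least $2^{-\mathrm{poly}(m)}$. Choose $x\in A$. For a suitable $m=\mathrm{poly}(n)$, (P3) puts $x^{-1}A$ inside the required ball. ∎

By (b), every cutoff also has a polynomial modulus with respect to $D$.

## 3. Small sampling circuits exist

Fix a cutoff $\rho$, and write
$$\pi=\mu_\rho,\quad Z=\int\rho\,d\mu,\quad S=\operatorname{supp}\rho,\quad L=SS^{-1},\quad \delta=\min_S\Delta^{-1}>0.$$

A *step with proposal $s$* moves $x\in S$ to $sx$ with probability $\rho(sx)$, and otherwise stays at $x$. It never leaves $S$. A *symmetric step with $g$* uses the proposals $e,g,g^{-1}$ with probabilities $\frac12,\frac14,\frac14$. Its Markov operator is
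$$P_gh(x)=h(x)+\frac14\sum_{\sigma=\pm1}\rho(g^\sigma x)\big(h(g^\sigma x)-h(x)\big).$$

Take inner products in $L^2(\pi)$. Substituting $x\mapsto gx$ in the term with $\sigma=-1$ gives
$$\langle h',(I-P_g)h\rangle=\frac1{4Z}\int\rho(x)\rho(gx)\big(h'(gx)-h'(x)\big)\big(h(gx)-h(x)\big)\,d\mu(x). \tag{2}$$
So $P_g$ is self-adjoint and preserves $\pi$. Since $2P_g-I$ is also a self-adjoint Markov operator, $0\le P_g\le I$. Writing $\mathcal E_g(h)=\langle h,(I-P_g)h\rangle$, we obtain
$$\|P_gh\|^2\le\langle h,P_gh\rangle=\|h\|^2-\mathcal E_g(h). \tag{3}$$
These formulas extend to $\mathbb R^N$-valued functions by summing over coordinates.

**Lemma 5.** There is $\gamma>0$ with the following property. For every Borel partition $A_1,\dots,A_N$ of $S$ and every $k$, there are $x_0\in S$ and $g_1,\dots,g_k\in L$ such that the walk from $x_0$ with symmetric steps $g_1,\dots,g_k$ has an endpoint $X$ satisfying
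$$\sum_j\big|\Pr[X\in A_j]-\pi(A_j)\big|\le\sqrt{Ne^{-\gamma k}}.$$

*Proof.* Let $h:S\to\mathbb R^N$ be bounded and Borel, with $\pi$-mean zero. The product $\rho(x)\rho(gx)$ vanishes unless $g\in L$. By (1), (2) and Fubini's theorem,
$$\int_L\mathcal E_g(h)\,d\mu(g)=\frac1{4Z}\iint\Delta(x)^{-1}\rho(x)\rho(y)|h(y)-h(x)|^2\,d\mu(y)\,d\mu(x)\ge\frac{\delta Z}2\|h\|^2.$$
Put $\gamma=\delta Z/(2\mu(L))$. By (3), some $g\in L$ satisfies $\|P_gh\|^2\le(1-\gamma)\|h\|^2$. The function $P_gh$ again has mean zero.

Apply this $k$ times, starting from $h_0=(1_{A_j}-\pi(A_j))_{j\le N}$, which has $\|h_0\|^2\le1$. Numbering the chosen elements in reverse order gives
$$\|P_{g_1}\cdots P_{g_k}h_0\|^2\le e^{-\gamma k}.$$
So at some $x_0\in S$, the vector $(P_{g_1}\cdots P_{g_k}h_0)(x_0)=\mathbb E\,h_0(X)$ has squared length at most $e^{-\gamma k}$. The Cauchy–Schwarz inequality finishes the proof. ∎

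Iterating (P3) along a long product could require exponentially many bits. The invariant metric $D$ avoids this loss.

**Lemma 6.** For each compact $K$ there are a polynomial $q$ and a randomised polynomial-time algorithm with the following property. Let $x_0\in S$ and $s_1,\dots,s_t\in K$. The algorithm receives $1^n$ and codes of points within $2^{-q(n+t)}$ of $x_0,s_1,\dots,s_t$. It outputs the code of a point of $SB$ that is $n$-close to the endpoint of the walk from $x_0$ with proposals $s_1,\dots,s_t$.

*Proof.* We may assume $t\ge1$. By Lemma 4, choose $\eta=2^{-\mathrm{poly}(n+t)}$ so that $(t+1)\eta<r_0$ and so that $D(x,y)\le(t+1)\eta$ implies both of the following:

- $|\rho(x)-\rho(y)|\le2^{-n}/(2t)$;
- $d(x,y)\le2^{-n}$, provided $x\in S$.

Choose $q$ large enough that the given starting point $\tilde X_0$ satisfies $D(\tilde X_0,x_0)\le\eta$. By (P3), (P4) and Lemma 4(b), we can also arrange that, from a code of any $x\in SB$, we compute a code of a point $y$ with $D(y,s_ix)\le\eta$. This code has length $\mathrm{poly}(n+t)$, independently of the length of the code of $x$.

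At step $i$, compute such a $y$ for $x=\tilde X_{i-1}$. Compute a dyadic number $a\ge0$ with
$$\rho(y)-2^{-n}/(2t)\le a\le\rho(y).$$
Set $\tilde X_i=y$ with probability $a$, and $\tilde X_i=\tilde X_{i-1}$ otherwise. All states lie in $S\cup\{\tilde X_0\}\subseteq SB$, so the algorithm is well defined and runs in polynomial time.

Couple it with the exact walk $(X_i)$ by using the same uniform threshold in $[0,1]$ for each acceptance decision. Left invariance gives
$$D(y,s_iX_{i-1})\le\eta+D(\tilde X_{i-1},X_{i-1}).$$
As long as the decisions agree, we therefore have $D(\tilde X_i,X_i)\le(i+1)\eta$, and the next acceptance probabilities differ by at most $2^{-n}/t$. With probability at least $1-2^{-n}$ all decisions agree, and then $d(\tilde X_t,X_t)\le2^{-n}$. ∎

**Corollary 7.** For every cutoff $\rho$, there are circuits of size $\mathrm{poly}(n)$ whose output on a uniformly random input codes a point $n$-close to $\mu_\rho$.

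*Proof.* By (P2), partition $S$ into $N\le2^{\mathrm{poly}(n)}$ Borel sets of diameter at most $2^{-n-1}$. Choose $k=\mathrm{poly}(n)$ so that the bound in Lemma 5 is at most $2^{-n-1}$. The endpoint $X$ can then be coupled with a sample from $\pi$ so that both lie in the same cell with probability at least $1-2^{-n-1}$. So $X$ is $(n+1)$-close to $\pi$.

By (P2), sufficiently accurate codes for $x_0$ and all $g_i^{\pm1}$ have polynomial length. Hard-wire them into a circuit that chooses the proposals at random and runs Lemma 6 at precision $n+1$. Composing the two couplings proves the claim. ∎

## 4. Proof of Theorem 1

For $\ell\ge0$, put
$$\varphi_\ell(x)=\max\{0,\,r_02^{-\ell}-d(x,e)\},\qquad v_\ell=\int\varphi_\ell\,d\mu.$$
The function $\varphi_\ell$ is $1$-Lipschitz, bounded by $1$ and supported in $B$. By Lemma 4(d), $v_\ell\ge2^{-\mathrm{poly}(\ell)}$.

Say that a code $u$ *passes* a cutoff $\chi$ if a fixed polynomial-time $\frac14$-approximation to $\chi(a_u)$ exceeds $\frac12$. If $\chi(a_u)=1$, then $u$ passes. If $u$ passes, then $a_u\in\operatorname{supp}\chi$.

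**Lemma 8.** There are a compact set $M$, a constant $c>0$, and an $\mathsf{FP}^{\mathsf{PH}}$ function that maps $1^\ell$ to a circuit with the following property. Its output on a uniformly random input always codes a point $Y\in M$, and
$$\mathbb E\,\varphi_\ell(Yx)\ge c\,v_\ell\qquad\text{for all }x\in L.$$

*Proof.* Choose three cutoffs, independently of $\ell$:

- $\chi_1$ equals $1$ near $L$; put $L_1=\operatorname{supp}\chi_1$.
- $\rho'$ equals $1$ on $BL_1^{-1}$.
- $\chi_2$ equals $1$ near $\operatorname{supp}\rho'$; put $M=\operatorname{supp}\chi_2$.

By (1), there is $c>0$ such that for all $x\in L_1$ and all $\ell$,
$$\int\varphi_\ell(yx)\,d\mu_{\rho'}(y)=\frac{\Delta(x)^{-1}v_\ell}{\int\rho'\,d\mu}\ge8c\,v_\ell. \tag{4}$$
Choose $\varepsilon=2^{-\mathrm{poly}(\ell)}\le cv_\ell/3$.

*Test codes.* Call $u$ a test code if it passes $\chi_1$ and has length at most a suitable polynomial in $\ell$. By (P2) and (P3), we can choose this polynomial so that every $x\in L$ has a test code $u$ with
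$$|\varphi_\ell(yx)-\varphi_\ell(ya_u)|\le\varepsilon\qquad\text{for all }y\in M. \tag{5}$$

*Candidate circuits.* For a circuit $C$, let $Y_C$ be the point coded by its random output, replaced by $e$ if that output does not pass $\chi_2$. Then $Y_C\in M$.

Let $C^*$ be the circuit of Corollary 7 for $\rho'$ at precision $m$. For large $m$, no replacement occurs on the good event of the coupling, so $Y_{C^*}$ is $m$-close to $\mu_{\rho'}$. By (P3) and (4), a suitable $m=\mathrm{poly}(\ell)$ gives
$$\mathbb E\,\varphi_\ell(Y_{C^*}x)\ge8cv_\ell-\varepsilon\qquad\text{for all }x\in L_1. \tag{6}$$
The candidates are all circuits within the size bound of Corollary 7 for this $m$.

*Selection.* Let $\sigma(C,u)$ be the average, over all inputs of $C$, of a polynomial-time nonnegative dyadic $\varepsilon$-approximation to $\varphi_\ell(Y_Ca_u)$. Up to a known power of two, $\sigma$ is a $\#\mathsf P$ function of $(C,u,1^\ell)$. Stockmeyer's theorem gives $\tilde\sigma\in\mathsf{FP}^{\mathsf{PH}}$ with $\sigma/2\le\tilde\sigma\le2\sigma$.

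Select the first candidate $C$ that maximises $\min_u\tilde\sigma(C,u)$, where $u$ ranges over test codes. This selection is in $\mathsf{FP}^{\mathsf{PH}}$. Comparing $C$ with $C^*$ and using (6),
$$\min_u\sigma(C,u)\ge\tfrac14\min_u\sigma(C^*,u)\ge2cv_\ell-\varepsilon/2.$$
By (5), every $x\in L$ satisfies
$$\mathbb E\,\varphi_\ell(Y_Cx)\ge2cv_\ell-3\varepsilon\ge cv_\ell.$$
Output $C$ with the replacement rule attached. ∎

### Part (a)

Corollary 7 gives the circuits. It remains to give the oracle algorithm.

*An ideal chain.* Let $Y$ be as in Lemma 8. Let $\xi$ be an independent random point with density $\varphi_\ell/v_\ell$. The point $\xi$ is used only in the analysis. By left invariance, $W=Y^{-1}\xi$ has density
$$w\longmapsto\mathbb E\,\varphi_\ell(Yw)/v_\ell,$$
which is at least $c$ on $L$.

Consider the chain on $S$ that starts at $e$ and makes symmetric steps with independent copies of $W$. Its kernel $P=\mathbb E\,P_W$ preserves $\pi$. For $x\in S$ we have $Sx^{-1}\subseteq L$. So (1) gives, for every Borel set $A$,
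$$P(x,A)\ge\frac c4\int_L1_A(wx)\rho(wx)\,d\mu(w)\ge\kappa\,\pi(A),\qquad\kappa=\frac{c\,\delta Z}4.$$
This is Doeblin's condition: each step contracts total variation distance by the factor $1-\kappa$. Since $\kappa$ does not depend on $\ell$, there is $t=O(n+1)$, also independent of $\ell$, after which the chain is within $2^{-n-1}$ of $\pi$ in total variation.

*Simulation.* The proposals $e$, $W=Y^{-1}\xi$ and $W^{-1}=\xi^{-1}Y$ lie in a fixed compact set. To run Lemma 6 at precision $n+1$, we need them within $\eta=2^{-q(n+1+t)}$.

We have $d(\xi,e)\le2^{-\ell}$. By (P3) and Lemma 4(c), we can therefore choose $\ell=\mathrm{poly}(n)$ so that always
$$d(W^{-1},Y)\le\eta/2,\qquad d(W,Y^{-1})\le\eta/2.$$

The circuit of Lemma 8 supplies a code of $Y$. To approximate $Y^{-1}$, fix a cutoff equal to $1$ near $M^{-1}$. Use an $\mathsf{NP}$ oracle to find a code $u$ of polynomial length that passes this cutoff and for which a computed $2^{-j}$-approximation to $d(Ya_u,e)$ is at most $2\cdot2^{-j}$. Such a code exists by (P2) and (P3). Any such code has $d(Ya_u,e)\le3\cdot2^{-j}$. Since $a_u=Y^{-1}(Ya_u)$, (P3) gives $d(a_u,Y^{-1})\le\eta/2$ for a suitable $j=\mathrm{poly}(n)$.

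The algorithm draws $t$ copies of $Y$, makes the random choices among the three proposals, and runs Lemma 6 with these codes. Conditionally on all the $Y$'s, $\xi$'s and choices, its output is $(n+1)$-close to the endpoint of the ideal chain. Hence its output is $n$-close to $\pi$.

### Parts (b) and (c)

Choose $\rho$ equal to $1$ on the supports of $\rho_0$ and of all $f_w$. Then
$$\int f_w\,d\mu=\frac{\int f_w\,d\mu_\rho}{\int\rho_0\,d\mu_\rho}, \tag{7}$$
and the denominator is a positive constant.

Run the sampler at precision $m$, using $b=\mathrm{poly}(m)$ coins. Let $X_r$ be its output on the coin string $r$. In $\mathsf{FP}^{\mathsf{PH}}$ we can compute a nonnegative integer within $1$ of $2^m(f_w(X_r)+2)$. The sum $F_1$ of these integers over all $r$ is a $\#\mathsf{PH}$ function, and
$$\Big|2^{-m-b}F_1-2-\int f_w\,d\mu_\rho\Big|\le3\cdot2^{-m}+\sup_{d(x,y)\le2^{-m}}|f_w(x)-f_w(y)|.$$
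Define $F_2$ in the same way for $\rho_0$. For a suitable $m=\mathrm{poly}(|w|+n)$, these two integers determine (7) within $2^{-n}$ in polynomial time.

Both can be read off the single $\#\mathsf{PH}$ function $F_1+2^{m+b+3}F_2$ of $(w,1^n)$. The Toda–Watanabe theorem now gives (b).

A single $f$ can be rescaled so that $|f|\le1$. The only input is then $1^n$, so $h\in\#\mathsf P_1$. This gives (c). ∎

## 5. Proof of Theorem 2

Both "if" directions follow from Theorem 1.

### Part (a)

The identity component of $G$ is nontrivial. So $d(\cdot,e)$ takes every value in some interval $[0,r_1]$, with $r_1$ rational and $0<r_1\le r_0$.

Divide this interval into $2^k$ equal subintervals, indexed by $y\in\{0,1\}^k$. Let $b_y(x)$ be the tent function of height $1$ over the $y$-th subinterval, evaluated at $d(x,e)$. These functions form a polynomial-time family.

Each $b_y$ attains the value $1$ in $B$. By (P3), it is at least $\frac12$ on a left translate of a ball of radius $2^{-\mathrm{poly}(k)}$ about $e$. Lemma 4(d) gives a polynomial $q$ with
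$$m_y:=\int b_y\,d\mu\ge2^{-q(k)}.$$

Assume that the integrals of all polynomial-time families are polynomial-time. Then $m_y$, and hence $2^{-q(k)}/m_y$, is polynomial-time computable from $y$. Given a polynomial-time predicate $A(w,y)$ with $|y|=k=\mathrm{poly}(|w|)$, put
$$f_w=\sum_{y:\,A(w,y)}\frac{2^{-q(k)}}{m_y}\,b_y.$$
This function is bounded by $1$ and has Lipschitz constant $O(2^k)$. To evaluate it, approximate $d(x,e)$ by a rational and evaluate the one relevant tent. So $(f_w)$ is a polynomial-time family. Its integrals are
$$\int f_w\,d\mu=2^{-q(k)}\,\#\{y:A(w,y)\}.$$
Hence $\mathsf{FP}=\#\mathsf P$.

### Part (b)

Let $g:[0,1]\to\mathbb R$ be polynomial-time. After subtracting an affine function with polynomial-time coefficients, we may assume $g(0)=g(1)=0$. We construct a polynomial-time $f$ on $G$ whose integral is a nonzero rational multiple of $\int_0^1g$. By the Friedman–Ko theorem, this suffices.

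The presentation supplies no coordinates. We obtain them from repeated squaring, using the idea of Kitaev's phase estimation [5]. We use standard facts on maximal tori from [2, Ch. IV].

**Step 1: a coordinate map.** By the Peter–Weyl theorem, some continuous representation $R:G\to U(N)$ is nontrivial on the identity component. Then $H=R(G)$ is a compact Lie group of positive dimension. Let $T\cong\mathbb R^r/\mathbb Z^r$, with $r\ge1$, be a maximal torus of its identity component $H^0$. Let $\mathcal W$ be the Weyl group.

Write $\mathbb C^N=\bigoplus_iV_i$, where $T$ acts on the nonzero spaces $V_i$ by distinct characters $\alpha_i$. Since $T$ acts faithfully, the $\alpha_i$ generate its character group.

Choose a small closed cube $Q\subset(0,1)^r\subset T$ with rational vertices such that the sets $\alpha_i(Q)$ are pairwise disjoint. Choose a smaller rational cube $Q'$ in its interior.

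Let $\Omega$ be the set of $x\in G$ for which $R(x)$ is $H^0$-conjugate to a point $\tau(x)\in Q$. The spectrum of $R(x)$ meets $\alpha_i(Q)$ exactly in $\alpha_i(\tau(x))$, so $\tau(x)$ is unique. Put $\Omega'=\tau^{-1}(Q')$.

Both $\Omega$ and $\Omega'$ are compact. Also $\Omega'\subseteq\operatorname{int}\Omega$, because $H^0$ is open in $H$, its space of conjugacy classes is $T/\mathcal W$, and the map $T\to T/\mathcal W$ is open.

**Step 2: $\tau$ is polynomial-time on $\Omega$.** Any fixed continuous function on $G$ or $G^2$ can be evaluated to any fixed accuracy in polynomial time: find a nearby point in a fixed finite net and read a stored value. The arguments need only be known to a fixed accuracy. We call this *table lookup*.

Choose a continuous function $\psi_i$ on the unit circle that equals $1$ on $\alpha_i(Q)$ and $0$ on the other sets $\alpha_l(Q)$. The function
$$\Phi_i(x,y)=\frac{\operatorname{tr}\big(\psi_i(R(x))R(y)\big)}{\dim V_i}$$
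is continuous on $G^2$. For $x\in\Omega$, the matrix $\psi_i(R(x))$ is the spectral projection for the eigenvalue $\alpha_i(\tau(x))$. Therefore
$$\Phi_i(x,x^k)=\alpha_i(\tau(x))^k. \tag{8}$$
Let $\theta_i(x)\in\mathbb R/\mathbb Z$ be the angle of $\alpha_i(\tau(x))$, measured in full turns.

As in [11, §5], consider the bi-invariant metric $D'(x,y)=\max_{a,b\in G}d(axb,ayb)$. It dominates $d$, and by (P3) it has a polynomial modulus with respect to $d$. It also satisfies $D'(x^2,y^2)\le2D'(x,y)$. So if the input and each squaring have $D'$-error at most $\eta$, the computed value of $x^{2^j}$ has error at most $2^{j+1}\eta$.

Given a code of any point within $2^{-\mathrm{poly}(n)}$ of $x\in\Omega$, we can thus compute $x,x^2,\dots,x^{2^n}$ to any fixed accuracy in polynomial time. Table lookup and (8) then give each $2^j\theta_i(x)$, for $0\le j\le n$, within $1/16$ modulo $1$.

Now work downwards in $j$. An estimate of $2^{j+1}\theta_i(x)$ with error $\epsilon\le1/16$ leaves two antipodal candidates for $2^j\theta_i(x)$. One has error at most $\epsilon/2$, and the coarse estimate identifies it. This gives $\theta_i(x)$ within $2^{-n-4}$.

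The procedure works from any sufficiently close code, so $\theta_i$ also has a polynomial modulus on $\Omega$. The coordinates of $\tau$ are fixed integer combinations of the $\theta_i$ modulo $1$, so the same conclusions hold for $\tau$.

**Step 3: the integrand.** Let $J(t)=\prod_\alpha(1-\alpha(t))$, where the product is over all roots of $H^0$. This is a nonnegative trigonometric polynomial with integer coefficients. The complexified Lie algebra of $H$ lies in $\operatorname{End}(\mathbb C^N)$, so every root has the form $\alpha_i/\alpha_l$ with $i\ne l$. Hence $J>0$ on $Q$.

Let $s\in[0,1]^r$ be the rescaled coordinates on $Q'$. Define
$$F(t)=\frac{g(s_1)\prod_{i=2}^rs_i(1-s_i)}{J(t)}\quad\text{on }Q',\qquad F=0\quad\text{on }Q\setminus Q'.$$
This function vanishes on the boundary of $Q'$ and is polynomial-time on $Q$. Put $f=F\circ\tau$ on $\Omega$ and $f=0$ elsewhere.

Two sufficiently close points of $G$ either both lie in $\Omega$ or both lie outside $\Omega'$. So $f$ has a polynomial modulus. Table lookup for a Urysohn function gives a test that accepts every point of $\Omega'$ and accepts only points of $\Omega$. If it accepts, we evaluate $F\circ\tau$; otherwise we return $0$. Thus $f$ is polynomial-time.

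**Step 4: the integral.** The images of $Q$ under $\mathcal W$ are pairwise disjoint. To see this, suppose an element of the normaliser of $T$ conjugates $t\in Q$ into $Q$. By the uniqueness in Step 1, it fixes $t$. It then preserves the eigenspaces $V_i$ of $t$, so it centralises $T$ and is trivial in $\mathcal W$.

Weyl's integration formula says that a continuous class function $\psi$ on $H^0$ has Haar integral $|\mathcal W|^{-1}\int_T\psi J\,dt$. Our $f$ is the pullback under $R$ of such a function, extended by zero to $H$. Since $R$ maps $\mu$ to the Haar probability measure of $H$,
$$\int_Gf\,d\mu=\frac1{[H:H^0]}\int_QFJ\,dt=\frac{\operatorname{vol}(Q')}{6^{r-1}[H:H^0]}\int_0^1g.$$
The factor is a nonzero rational, as required. ∎

## 6. Proof of Theorem 3

We use the standard facts that finite unions, finite products and computable images of computably compact sets are computably compact. On such a set, a bound and a modulus of uniform continuity can be computed from a name of a continuous function.

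### (1) implies (2), (3) and the final assertion

Index the special points of $G$ by strings, and add the computable point $e$ to them. Every compact set lies in a computably compact one, namely a finite union of translates of the given neighbourhood by coded points. Therefore (P2) and (P3) hold with a computable function in place of the polynomial $p$. For (P4), approximate the product and choose an approximately nearest point in a finite net supplied by (P2). So (P1)–(P4) hold with computable bounds and total algorithms.

The proof of Theorem 1(a) uses only that its class of bounds contains the polynomials and is closed under sums, products and composition. Its oracle calls are finite searches. It therefore applies with computable bounds. Enumerating all coin strings, we compute a finitely supported rational measure on $SB$ that is $n$-close to $\pi=\rho_0\mu$, where $S=\operatorname{supp}\rho_0$. It follows that $\int h\,d\pi$ is computable from any continuous $h:G\to\mathbb R$.

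Let $g_1,g_2,\dots$ list the coded points, and put $\rho_i(x)=\rho_0(g_i^{-1}x)$ for $i\ge1$. Then
$$\int h\rho_i\,d\mu=\int h(g_ix)\,d\pi(x)$$
is computable from $h$ and $i$. Define
$$\vartheta_j=1-\prod_{i=1}^j(1-\rho_i)=\sum_{i=1}^j\rho_i\prod_{l=1}^{i-1}(1-\rho_l).$$
The second expression shows that $\int h\vartheta_j\,d\mu$ is computable from $h$ and $j$.

Let $O$ be a basic ball about $e$ on which $\rho_0=1$. The uniformly effectively open sets $g_iO$ cover $G$, and $\vartheta_j=1$ on the first $j$ of them. Given the covers of a compact $K\supseteq\operatorname{supp}f$, search for $j$ such that these $j$ sets cover $K$. Then $\int f\,d\mu=\int f\vartheta_j\,d\mu$. This proves the final assertion.

From an enumeration of an open set $U$, compute nonnegative continuous functions $h_j$ increasing to $1_U$. By monotone convergence,
$$\mu(U)=\sup_j\int h_j\vartheta_j\,d\mu,$$
which proves (2). Finally, $\sum_{i\ge1}2^{-i}\rho_i\,\mu$ is a computable probability measure equivalent to $\mu$. This proves (3).

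### (2) implies (4)

Restrict the Haar measure to a basic ball with compact closure.

### Each of (3) and (4) implies (1)

Let $\nu$ be the given measure. We first show that for every rational $q$ with $0<q<\nu(G)$, there is a computably compact $K$ with $\nu(K)\ge q$.

Say that $B(a,r)$ is *formally included* in $B(b,s)$ if $d(a,b)+r<s$. This relation is computably enumerable. We construct finite unions $A_n$ of basic balls of radius at most $2^{-n}$, with $\nu(A_n)>q$, such that each ball of $A_{n+1}$ is formally included in a ball of $A_n$. At each stage the eligible balls have union $A_n$, or $G$ at the first stage. Lower approximation of $\nu$ therefore finds a suitable finite family.

The set $K=\bigcap_nA_n=\bigcap_n\overline{A_n}$ is closed and totally bounded, hence compact. Since $\nu$ is finite, $\nu(K)\ge q$.

Every sequence $x_n\in A_n$ has a subsequence converging to a point of $K$. Hence $\sup_{x\in A_n}d(x,K)\to0$. If finitely many basic balls $B(b_i,s_i)$ cover $K$, the $1$-Lipschitz function $\max_i(s_i-d(\cdot,b_i))$ has a positive minimum on $K$. So for large $n$, each ball of $A_n$ is formally included in some $B(b_i,s_i)$. Conversely, that condition for any one $n$ implies that the balls cover $K$. Thus the finite covers of $K$ can be enumerated.

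In case (3), take any such $q$. Every left translate of $K$ then has positive $\nu$-measure. In case (4), take $q$ larger than the mass of the singular part of $\nu$. Every left translate of $K$ then has positive Haar measure.

In both cases the measure is $\sigma$-finite, so a maximal family of disjoint left translates $x_iK$ is countable. By maximality,
$$G=\bigcup_ix_iKK^{-1}.$$
By Baire's theorem, the compact symmetric set $KK^{-1}$ has nonempty interior. Hence $KK^{-1}KK^{-1}$ is a neighbourhood of $e$. It is a computable image of $K^4$, so it is computably compact. ∎
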